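\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{A short proof of the dimension theorems for a moving hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge 3$ be an integer, and let $K^\om$ be the set of points whose orbit under $x\mapsto bx \pmod 1$ avoids, at each time $n$, the $b$-adic interval given by a word $\om^n$ of length $m$. Kong, Sun and Wang proved that the Hausdorff and lower box dimensions of $K^\om$ both equal the lower growth rate of the number of surviving words, and that the packing and upper box dimensions both equal the upper growth rate. We give a one-page proof. The inequality $\frac12+\frac14+\cdots+\frac1{2^{m-1}}<1$ produces a measure on $K^\om$ for which all balls of equal radius have comparable mass, and both formulas are read off from this measure.

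The same estimate gives short proofs of their other two main results, on Ahlfors regularity and on the sharp range of the dimensions. As by-products we confirm their conjecture that every exponent in this range belongs to an Ahlfors regular survivor set, and we extend the dimension formulas to $b=2$.
\end{abstract}

\maketitle

\section{Introduction}

In an open dynamical system an orbit is discarded once it enters a prescribed hole. The subject goes back to Pianigiani and Yorke \cite{PY}, and the dimension of the set of surviving points for expanding circle maps was studied by Urba\'nski \cite{Urb}. Kong, Sun and Wang \cite{KSW} allowed the hole to change at every step. Their model has since been carried over to inhomogeneous iterated function systems, where the Hausdorff and lower box dimensions may differ \cite{KLMS}, and to random holes in Bedford--McMullen carpets \cite{KMS}. For related Bowen formulas for non-autonomous systems see \cite{Atnip,RU}.

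In this paper we give a simpler proof of the main theorem of \cite{KSW}, which is Theorem \ref{thm:dimension} below. We also prove its two companions, Theorems \ref{thm:regular} and \ref{thm:range}. No result of the papers just mentioned is used.

\subsection{Survivor sets and their dimensions}
Fix integers $b\ge3$ and $m\ge2$. Put $D_b:=\{0,1,\ldots,b-1\}$ and $\N_0:=\N\cup\{0\}$. For a sequence $\om=\om^0\om^1\ldots\in(D_b^m)^{\N_0}$ of words $\om^k=\om^k_1\ldots\om^k_m$, let
\[
\Sigma^\om:=\big\{(d_i)\in D_b^\N: d_{k+1}\ldots d_{k+m}\ne\om^k\ \ \forall k\in\N_0\big\}.
\]
The \emph{survivor set} is $K^\om:=\pi_b(\Sigma^\om)$, where $\pi_b((d_i)):=\sum_{i\ge1}d_ib^{-i}$. Let $\Sigma_n^\om$ be the set of prefixes of length $n$ of sequences in $\Sigma^\om$. For $\mathbf w\in D_b^m$ let $A_{\mathbf w}$ be the matrix indexed by $D_b^{m-1}$ which has entry $1$ at $(d_1\ldots d_{m-1},\,d_2\ldots d_m)$ whenever $d_1\ldots d_m\ne\mathbf w$, and $0$ elsewhere. We write $\|A\|$ for the sum of the absolute values of the entries of $A$.

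\begin{theorem}[{\cite[Theorem 1.1]{KSW}}]\label{thm:dimension}
Every $\om\in(D_b^m)^{\N_0}$ satisfies
\begin{align*}
\dim_HK^\om=\underline{\dim}_BK^\om&=\liminf_{n\to\infty}\frac{\log|\Sigma_n^\om|}{n\log b}=\liminf_{n\to\infty}\frac{\log\|A_{\om^0}\cdots A_{\om^{n-1}}\|}{n\log b},\\
\dim_PK^\om=\overline{\dim}_BK^\om&=\limsup_{n\to\infty}\frac{\log|\Sigma_n^\om|}{n\log b}=\limsup_{n\to\infty}\frac{\log\|A_{\om^0}\cdots A_{\om^{n-1}}\|}{n\log b}.
\end{align*}
\end{theorem}

The values of these dimensions depend on how the holes overlap. Consider the condition
\begin{equation}\label{eq:overlap}
\om^k_1\ldots\om^k_{m-j}=\om^{k-j}_{j+1}\ldots\om^{k-j}_m.
\end{equation}
Following \cite{KSW}, call $\om$ \emph{progressively overlapping at $k$} if \eqref{eq:overlap} holds for all $1\le j\le\min\{k,m-1\}$, and \emph{totally distinct at $k$} if it holds for no such $j$. Both properties hold vacuously at $k=0$. We omit ``at $k$'' when the property holds for every $k$. Let $\la,\eta\in(b-1,b)$ be the roots of
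\[
f(x):=x^m-(b-1)(x^{m-1}+\cdots+x+1)\quad\text{and}\quad g(x):=x^m-bx^{m-1}+1,
\]
respectively (see Lemma \ref{lem:roots}).

We write $X\asymp Y$ if $X/Y$ stays between two positive constants. Balls are closed. A compact set $K$ is \emph{$s$-Ahlfors regular} if $\mathcal H^s(K\cap B(x,r))\asymp r^s$ for $x\in K$ and $0<r<1$.

\begin{theorem}[{\cite[Theorem 1.4]{KSW}}]\label{thm:regular}
Both $\la$ and $\eta$ are Pisot numbers. The set $K^\om$ is $(\log_b\la)$-Ahlfors regular for progressively overlapping $\om$, and $(\log_b\eta)$-Ahlfors regular for totally distinct $\om$.
\end{theorem}

Let $\dim_L$ and $\dim_A$ denote the lower and Assouad dimensions, and give $(D_b^m)^{\N_0}$ the metric $\varrho(\om,\tau):=b^{-m\inf\{k:\,\om^k\ne\tau^k\}}$.

\begin{theorem}[{cf.~\cite[Theorem 1.6]{KSW}}]\label{thm:range}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every $\om\in(D_b^m)^{\N_0}$ satisfies
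\[
\log_b\eta\le\dim_LK^\om\le\dim_HK^\om\le\dim_PK^\om\le\dim_AK^\om\le\log_b\la.
\]
\item If $\log_b\eta\le\alpha\le\beta\le\log_b\la$, then the set of $\om$ with
\[
\dim_LK^\om=\log_b\eta,\quad\dim_HK^\om=\alpha,\quad\dim_PK^\om=\beta,\quad\dim_AK^\om=\log_b\la
\]
has Hausdorff dimension at least $1/m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\eta<\la$, the four dimensions in (ii) can be made distinct. So (ii) contains both parts (ii) and (iii) of \cite[Theorem 1.6]{KSW}.
\end{remark}

\subsection{The method and its sources}
As in \cite{KSW}, the starting point is that all surviving words of one length have comparably many continuations. There this is shown by constructing a connecting word and checking the holes around it case by case. The Hausdorff dimension is then obtained by estimating arbitrary covers, the packing dimension by a separate criterion on open subsets, and Ahlfors regularity by a second covering argument.

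We use no connecting word. A hole that reaches $j$ digits past the end of a word rules out at most a fraction $2^{-j}$ of its possible continuations, and these fractions add up to less than $1$. One measure, satisfying \eqref{eq:ball} below, then replaces all three geometric arguments. For Theorems \ref{thm:regular} and \ref{thm:range}, one counting identity gives both extremal recurrences, and dividing $g(x)$ by $x-\eta$ reduces the harder one to first order. This removes the use in \cite{KSW} of Rouch\'e's theorem, Perron--Frobenius theory, and eigenvector estimates over a cone of initial vectors.

Several ingredients have earlier sources. Bui and Rosenfeld \cite{BR} use a union bound at the junction of two words to prove supermultiplicativity, up to a constant, for a fixed list of forbidden words; see also \cite{Miller,Pavlov}. Lemma \ref{lem:key} is a one-sided, time-dependent version of their argument, which holds for every individual prefix. Taking a limit of equidistributed measures is a standard device (cf.~\cite{Bowen}). Identity \eqref{eq:GO} is a time-dependent form of the correlation identity of Guibas and Odlyzko \cite{GO}. The recurrences that it yields, and the idea of alternating the two kinds of holes in Section \ref{sec:range}, come from \cite{KSW}.

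Section \ref{sec:dimension} contains the whole proof of Theorem \ref{thm:dimension}. Theorems \ref{thm:regular} and \ref{thm:range} are proved in Sections \ref{sec:regular} and \ref{sec:range}. In Section \ref{sec:final} we answer two questions left open in \cite{KSW}.

\section{The dimension formulas for $K^\om$}\label{sec:dimension}

Besides the inequalities $\dim_H\le\underline{\dim}_B$ and $\dim_P\le\overline{\dim}_B$, we need only the mass distribution principle in its local form \cite[Proposition 2.3]{Falconer}: if $\mu$ is a Borel probability measure on a compact set $K\subset\R$, then
\begin{equation}\label{eq:mdp}
\dim_HK\ge\inf_{x\in K}\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\dim_PK\ge\inf_{x\in K}\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\end{equation}

Fix $\om$. For $0\le k\le n$, call a word $d_{k+1}\ldots d_n$, placed at positions $k+1,\ldots,n$, \emph{legal} if $d_{i+1}\ldots d_{i+m}\ne\om^i$ for all $k\le i\le n-m$. Let $W(k,n)$ be the set of these words, and put
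\[
N(k,n):=|W(k,n)|,\qquad N_n:=N(0,n),\qquad\kappa:=2^{1-m}.
\]
The empty word is legal, so $N(k,k)=1$. Adding a digit at either end of a legal word creates at most one new constraint, so at least $b-1\ge2$ digits are allowed. Hence $W(0,n)=\Sigma^\om_n$, and
\begin{equation}\label{eq:double}
N_n\le N_{n+1}\le bN_n,\qquad N(k+j,n)\le2^{-j}N(k,n)\quad\forall\,0\le j\le n-k.
\end{equation}

\begin{lemma}\label{lem:key}
Let $0\le k\le n$. Each $\bu\in W(0,k)$ is a prefix of at least $\kappa N(k,n)$ and at most $N(k,n)$ words in $W(0,n)$. In particular,
\begin{equation}\label{eq:product}
\kappa N_kN(k,n)\le N_n\le N_kN(k,n).
\end{equation}
\end{lemma}

\begin{proof}
We must count the $\bv\in W(k,n)$ for which $\bu\bv$ is legal. If $\bu\bv$ is illegal, then it contains a forbidden word that starts in $\bu$ and ends at the $j$-th digit of $\bv$, for some $1\le j\le m-1$. This word is $\om^{k+j-m}$, so it determines the first $j$ digits of $\bv$. Thus each $j$ rules out at most $N(k+j,n)\le2^{-j}N(k,n)$ words $\bv$, and $1-\sum_{j=1}^{m-1}2^{-j}=\kappa$. Summing over $\bu$ gives \eqref{eq:product}.
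\end{proof}

For $\bu\in D_b^k$ let $[\bu]\subset D_b^\N$ be the cylinder of sequences beginning with $\bu$. Then $I_\bu:=\pi_b([\bu])$ is a closed $b$-adic interval of length $b^{-k}$.

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
The $N_n$ intervals $I_\bu$ with $\bu\in\Sigma_n^\om$ cover $K^\om$, and each of them meets $K^\om$. So the two box dimensions are the lower and upper limits of $\frac1n\log_bN_n$. Expanding the matrix product gives $\|A_{\om^0}\cdots A_{\om^{n-1}}\|=N_{n+m-1}$, which lies between $N_n$ and $b^{m-1}N_n$. It remains to bound $\dim_HK^\om$ and $\dim_PK^\om$ from below.

Let $\nu_n$ be any probability measure on $\Sigma^\om$ giving mass $1/N_n$ to the cylinder of each word in $\Sigma_n^\om$. By Lemma \ref{lem:key},
\[
\frac{\kappa}{N_k}\le\nu_n([\bu])\le\frac1{\kappa N_k}\qquad\forall\,\bu\in W(0,k),\ n\ge k.
\]
Since $\Sigma^\om$ is compact and cylinders are open and closed, $(\nu_n)$ has a weak limit point $\nu$ obeying the same bounds. Put $\mu:=\nu\circ\pi_b^{-1}$. For $x\in K^\om$, the ball $B(x,b^{-k})$ contains at least one of the intervals $I_\bu$ with $\bu\in W(0,k)$, and meets at most four. Therefore
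\begin{equation}\label{eq:ball}
\frac{\kappa}{N_k}\le\mu\big(B(x,b^{-k})\big)\le\frac4{\kappa N_k}\qquad\forall\,x\in K^\om,\ k\in\N_0.
\end{equation}
So for every $x\in K^\om$ the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$ are those of $\frac1k\log_bN_k$ as $k\to\infty$. Now \eqref{eq:mdp} gives both lower bounds.
\end{proof}

\section{Regularity of $K^\om$ for the two extremal types of $\om$}\label{sec:regular}

In this section we estimate $N(k,n)$ and prove Theorem \ref{thm:regular}. We begin with the two roots.

\begin{lemma}\label{lem:roots}
Each of $f$ and $g$ has one root in $(b-1,b)$ and $m-1$ roots in the open unit disc. Hence $\la$ and $\eta$ are Pisot numbers. Moreover, $\eta<\la$.
\end{lemma}

\begin{proof}
Both polynomials are negative at $b-1$ and equal to $1$ at $b$, so they have roots $\la,\eta\in(b-1,b)$. Comparing coefficients, we find
\begin{equation}\label{eq:factor}
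g(x)=(x-\eta)\Big(x^{m-1}-\sum_{j=1}^{m-1}\eta^{j-m}x^{m-1-j}\Big),\qquad f(x)=(x-\la)\sum_{i=0}^{m-1}c_ix^i,
\end{equation}
where $c_i:=(b-1)(\la^{-1}+\cdots+\la^{-i-1})$. Since $\eta>2$,
\begin{equation}\label{eq:eta-sum}
\sum_{j=1}^{m-1}\eta^{j-m}\le1-\kappa.
\end{equation}
So the second factor of $g$ has no zero with $|x|\ge1$, and is positive on $[1,\infty)$. By the Enestr\"om--Kakeya theorem (cf.~\cite{ASV}), the zeros of a polynomial $\sum c_ix^i$ with positive coefficients have modulus at most $\max_ic_{i-1}/c_i$. Here this maximum is less than $1$. Finally, $(\la-1)f(\la)=0$ reads $\la^m(b-\la)=b-1$. Thus $g(\la)=1-(b-1)/\la>0$, and so $\la>\eta$.
\end{proof}

\begin{lemma}\label{lem:recurrence}
For every $\om$ and every $k\in\N_0$,
\[
bN_{k+m-1}-N_k\le N_{k+m}\le(b-1)(N_k+\cdots+N_{k+m-1}).
\]
Equality holds on the left if $\om$ is totally distinct at $k$, and on the right if $\om$ is progressively overlapping at $k$.
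\end{lemma}

\begin{proof}
For $n\ge1$, the number $F_n:=bN_{n-1}-N_n$ counts the illegal words $d_1\ldots d_n$ whose proper prefixes are legal. These words end in $\om^{n-m}$, and $F_n=0$ for $n<m$.

Sort the $N_k$ illegal words $\bu\om^k$, with $\bu\in W(0,k)$, by the length $k+m-j$ of their shortest illegal prefix. Then $0\le j\le\min\{k,m-1\}$. This prefix ends in $\om^{k-j}$, so \eqref{eq:overlap} holds. Conversely, if \eqref{eq:overlap} holds for $j$, then each word counted by $F_{k+m-j}$ is a prefix of exactly one of the words $\bu\om^k$. Hence
\begin{equation}\label{eq:GO}
N_k=\sum_jF_{k+m-j},
\end{equation}
where the sum is over the $0\le j\le\min\{k,m-1\}$ that satisfy \eqref{eq:overlap}. The term $j=0$ is always present. So $F_{k+m}\le N_k\le F_{k+1}+\cdots+F_{k+m}$, with equality in the two respective cases. Substituting $F_n=bN_{n-1}-N_n$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:growth}
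For every $\om$ and all $0\le k\le n$,
\[
\eta^{n-k}\le N(k,n)\le b^m\la^{n-k}.
\]
If $\om$ is progressively overlapping at every $i\in[k,n)$, then $N(k,n)\ge\la^{n-k}$. If $\om$ is totally distinct at every $i\in[k,n)$, then $N(k,n)\le b^m\eta^{n-k}$.
\end{proposition}

\begin{proof}
Replacing $\om$ by $\om^k\om^{k+1}\ldots$ preserves the hypotheses, so we may take $k=0$. For $0\le i<m$ we have $\la^i\le N_i=b^i\le b^m\la^i$. Since $f(\la)=0$, both assertions about $\la$ follow from Lemma \ref{lem:recurrence} by induction.

For the assertions about $\eta$, put $N_i:=0$ for $i<0$, and let
\[
G_i:=N_i-\sum_{j=1}^{m-1}\eta^{j-m}N_{i-j}.
\]
Then $G_0=1$, and $\kappa N_i\le G_i\le N_i$ by \eqref{eq:double} and \eqref{eq:eta-sum}. The factorisation of $g$ in \eqref{eq:factor} gives
\[
G_i-\eta G_{i-1}=N_i-bN_{i-1}+N_{i-m}.
\]
The right side vanishes for $1\le i<m$, and is nonnegative for $i\ge m$ by Lemma \ref{lem:recurrence}. Hence $N_n\ge G_n\ge\eta^n$. In the totally distinct case it vanishes for all $1\le i\le n$, so $N_n\le G_n/\kappa=\eta^n/\kappa\le b^m\eta^n$.
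\end{proof}

\begin{lemma}\label{lem:Ahlfors}
If $N_n\asymp b^{sn}$, then $K^\om$ is $s$-Ahlfors regular.
\end{lemma}

\begin{proof}
By \eqref{eq:ball} we have $\mu(B(x,r))\asymp r^s$ for $x\in K^\om$ and $0<r<1$. The standard density estimate \cite[Proposition 2.2]{Falconer} says that if $c^{-1}<\limsup_{r\to0}\mu(B(x,r))/r^s<c$ at every point of a Borel set $E$, then $\mathcal H^s(E)\asymp\mu(E)$, with constants depending only on $c$ and $s$. Apply it to $E=K^\om\cap B(x,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Proposition \ref{prop:growth} gives $N_n\asymp\la^n$ in the first case and $N_n\asymp\eta^n$ in the second. Now use Lemmas \ref{lem:roots} and \ref{lem:Ahlfors}.
\end{proof}

\section{The range of the dimensions of $K^\om$}\label{sec:range}

In this section we prove Theorem \ref{thm:range}. Let $M(x,R,r)$ be the least number of intervals of length $r$ that cover $K^\om\cap B(x,R)$. Recall that $\dim_AK^\om$ is the infimum of those $s$ for which $M(x,R,r)(r/R)^s$ is bounded above over $x\in K^\om$ and $0<r\le R\le1$. Likewise, $\dim_LK^\om$ is the supremum of those $s$ for which this quantity is bounded away from $0$.

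As before, $B(x,b^{-k})$ contains at least one interval $I_\bu$ with $\bu\in W(0,k)$ and meets at most four. An interval of length $b^{-n}$ meets at most three $b$-adic intervals of that length. So Lemma \ref{lem:key} gives $\frac\kappa3N(k,n)\le M(x,b^{-k},b^{-n})\le4N(k,n)$, and therefore
\begin{equation}\label{eq:Assouad}
\begin{split}
\dim_AK^\om&=\inf\Big\{s:\ \sup_{k\le n}N(k,n)b^{-s(n-k)}<\infty\Big\},\\
\dim_LK^\om&=\sup\Big\{s:\ \inf_{k\le n}N(k,n)b^{-s(n-k)}>0\Big\}.
\end{split}
\end{equation}

Next we prescribe the type of $\om$ at every position, by a construction used in \cite[Section 1.1]{KSW} for periodic patterns. For $S\subset\N_0$ let $\Omega_S$ consist of the sequences $\om$ of the form
\[
\om^k=\begin{cases}d_{k+1}d_{k+2}\ldots d_{k+m}&\text{if }k\in S,\\ d'_{k+1}d_{k+2}\ldots d_{k+m}&\text{if }k\notin S,\end{cases}
\]
where $(d_i)\in D_b^\N$ is arbitrary and $d':=d+1\bmod b$.

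\begin{lemma}\label{lem:Omega}
Each $\om\in\Omega_S$ is progressively overlapping at every $k\in S$ and totally distinct at every $k\notin S$. Moreover, $\dim_H\Omega_S\ge1/m$.
\end{lemma}

\begin{proof}
For $j\ge1$ the right side of \eqref{eq:overlap} is $d_{k+1}\ldots d_{k+m-j}$, which equals the left side exactly when $k\in S$. The map $\om\mapsto\sum_{k\ge0}\om^k_mb^{-k-1}$ sends $\Omega_S$ onto $[0,1]$, and is H\"older continuous with exponent $1/m$ for the metric $\varrho$. Hence $1\le m\dim_H\Omega_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(i) The two outer inequalities follow from \eqref{eq:Assouad} and Proposition \ref{prop:growth}. The others hold for all compact sets \cite[Lemma 2.4.3 and Theorem 3.4.3]{Fraser}.

(ii) Divide $\N_0$ into the blocks $[i^2,(i+1)^2)$, and let $S$ be a union of blocks. Put $h_k:=\log_b\la$ for $k\in S$ and $h_k:=\log_b\eta$ for $k\notin S$, and let $a_n:=\frac1n\sum_{k<n}h_k$. For $\om\in\Omega_S$, cut $[0,n)$ at the squares using \eqref{eq:product}, and apply Proposition \ref{prop:growth} to each of the at most $\sqrt n+1$ pieces. This gives
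\[
\log_bN_n=na_n+O(\sqrt n).
\]
By Theorem \ref{thm:dimension}, $\dim_HK^\om=\liminf a_n$ and $\dim_PK^\om=\limsup a_n$.

We choose $S$ in stages $t=1,2,\ldots$, each with two phases. First put successive blocks into $S$, at least one, until $a_n>\beta-1/t$ at the end of a block. Then leave successive blocks out of $S$, at least one, until $a_n<\alpha+1/t$ at the end of a block. Each phase terminates, since otherwise $a_n$ would tend to $\log_b\la\ge\beta$ or to $\log_b\eta\le\alpha$, respectively. Thus $\limsup a_n\ge\beta$ and $\liminf a_n\le\alpha$.

For $t\ge2$, every block of the first phase starts with $a_n\le\beta+1/(t-1)$. Also, $a_n$ varies by $O(1/i)$ over the $i$-th block, and does not increase during the second phase. Hence $\limsup a_n=\beta$. Symmetrically, every block of the second phase starts with $a_n\ge\alpha-1/t$, and $a_n$ does not decrease during the first phase. Hence $\liminf a_n=\alpha$.

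Both $S$ and its complement contain arbitrarily long blocks. So \eqref{eq:Assouad} and Proposition \ref{prop:growth} give $\dim_AK^\om=\log_b\la$ and $\dim_LK^\om=\log_b\eta$. Thus every $\om\in\Omega_S$ has the four required dimensions, and Lemma \ref{lem:Omega} finishes the proof.
\end{proof}

\section{Final remarks}\label{sec:final}

We close with two consequences of the method. Neither is needed above.

\smallskip
(i) \emph{For every $s\in[\log_b\eta,\log_b\la]$, the set of $\om$ for which $K^\om$ is $s$-Ahlfors regular has Hausdorff dimension at least $1/m$.} This confirms the conjecture at the end of \cite[Section 5]{KSW}.

At the endpoints take $\Omega_\emptyset$ and $\Omega_{\N_0}$. Otherwise choose $L\in\N$ with $b^m\eta^L\le b^{sL}\le\kappa\la^L$. For $\om\in\Omega_S$, Lemma \ref{lem:recurrence} shows that $N_n$ depends only on $S\cap[0,n)$. We may therefore define $S$ recursively: include the block $[iL,(i+1)L)$ if $e_i:=\log_bN_{iL}-siL\le0$, and omit it otherwise. By \eqref{eq:product} and Proposition \ref{prop:growth}, we have $e_{i+1}\ge e_i$ when $e_i\le0$, and $e_{i+1}\le e_i$ when $e_i>0$. Since $e_0=0$ and $|e_{i+1}-e_i|\le L$, it follows that $|e_i|\le L$ for all $i$. So $N_n\asymp b^{sn}$, and Lemmas \ref{lem:Ahlfors} and \ref{lem:Omega} apply.

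\smallskip
(ii) In \cite[Section 7]{KSW} all three theorems are expected to hold for $b=2$. In fact, \emph{Theorem \ref{thm:dimension} holds for $b=2$, while Theorems \ref{thm:regular} and \ref{thm:range} fail.}

For the failure take $m=3$ and $\om^k=001$ for all $k$. This sequence is totally distinct, and the root $\eta$ of $x^3-2x^2+1$ in $(1,2)$ is the golden ratio $\varphi$. But $K^\om\cap[0,\frac14)=\{0\}$. So $\dim_LK^\om=0$, and $K^\om$ is not $(\log_2\eta)$-Ahlfors regular.

For Theorem \ref{thm:dimension}, legal words can still be extended, so $W(0,n)=\Sigma_n^\om$. It suffices to show that
\begin{equation}\label{eq:binary}
N_kN(k,n)\le(k+1)N_n\qquad\forall\,1\le k<n.
\end{equation}
Indeed, this gives $\mu(B(x,2^{-k}))\le4(k+1)/N_k$, which is enough for \eqref{eq:mdp}.

First let $m\ge3$. Here we follow the two-sided count of \cite{BR}. The proof of Lemma \ref{lem:recurrence} is valid for $b=2$, so $N_i\ge2N_{i-1}-N_{i-m}$ for $i\ge m$. Since $2-\varphi^{1-m}\ge\varphi$, induction gives $N_i\ge\varphi N_{i-1}$ for all $i\ge1$. This holds for every sequence of holes, so reading words backwards also gives $N(i,n)\ge\varphi N(i+1,n)$. A forbidden word across the junction prescribes $m$ digits of a pair in $W(0,k)\times W(k,n)$, and so rules out at most a fraction $\varphi^{-m}$ of the pairs. As $(m-1)\varphi^{-m}\le\frac12$, we obtain \eqref{eq:binary}.

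Now let $m=2$. Let $p_k\le q_k$ be the numbers of words in $W(0,k)$ that end in each of the two digits. Then $p_1=q_1=1$, $q_{k+1}=p_k+q_k$ and $p_{k+1}\in\{p_k,q_k\}$. By induction $q_k\le kp_k$, so $N_k\le(k+1)p_k$. Each word in $W(k,n)$ can legally follow at least one of the two digits. Hence $N_n\ge p_kN(k,n)$, which proves \eqref{eq:binary}.

\end{document}
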